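# Exact thermodynamics of a multifractional modified dispersion relation at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the grand-canonical thermodynamics of an ideal quantum gas with spectrum $\omega^2=k^2+Ak^\alpha$ for every $\alpha>2$. The multifractional case $\alpha=5/2$, $A=4E_*^{-1/2}$ was previously known analytically only in its infrared and ultraviolet limits. At zero chemical potential, we obtain an explicit series for the grand potential that converges at every temperature, with a geometric error bound. For $\alpha=5/2$, the bosonic ultraviolet expansion itself converges precisely for $T\geq E_*/(50\sqrt5\,\pi)$. At any admissible fugacity, the truncations of the divergent infrared series are alternately upper and lower bounds. For $\alpha\le3$, they generate two-sided bounds that converge to the exact result. The equation-of-state parameter rises strictly from $1/3$ to $\alpha/6$, and for $\alpha\leq5$ the Stefan–Boltzmann exponent falls strictly from $4$ to $1+6/\alpha$. We also solve the spacelike branch, which has $u\propto E_*T^3$ at low temperature and does not recover ordinary radiation. If photons obey the timelike relation with $\alpha=5/2$ and neutrinos do not, entropy conservation and the Planck limit on $N_{\rm eff}$ give $E_*>0.5\,$GeV, compared with $0.36\,$MeV from COBE/FIRAS.

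## I. Introduction

Many models of quantum spacetime add a power of the momentum to the relativistic mass shell. The resulting law, $\omega^2=k^2+Ak^\alpha$, is a standard template for gravitational wave tests [1,2]. Multifractional spacetimes with $q$-derivatives motivate the range $2<\alpha<3$, with the sign of the correction fixed by whether time or space carries the anomalous measure [3,4].

Such a spectrum also changes the laws of thermal radiation. Husain, Seahra and Webster [5] derived the high-temperature laws for power-like spectra. Amelino-Camelia, Brighenti, Gubitosi and Santos [6] used these laws to define a thermal dimension of spacetime. Both groups followed the crossover between low and high temperature numerically.

The closest work is that of Araújo Filho [7], who treated the timelike multifractional branch at $\alpha=5/2$. He obtained the first infrared corrections, the leading ultraviolet law $u\propto E_*^{3/5}T^{17/5}$, the bounds $1/3\le w\le5/12$, and a COBE/FIRAS limit on $E_*$. The region between the two limits was evaluated numerically. General exponents and the spacelike branch were left open.

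For the ordinary massive gas, exact representations and convergent expansions are available [8–10], most recently in the work of Korenblit, Naumov and Akberov [10]. Kazinski and Shipulya [11] developed high-temperature expansions for general dispersion laws. We share the Mellin transform method with this literature. To our knowledge, the convergence domains, all-temperature series and monotonicity results below are new for $\alpha>2$.

In this work, we determine the whole crossover analytically. Two facts make this possible. The spectral zeta functions of the two branches differ only by a ratio of sines, and the timelike density of states is completely monotone in $A$. The first fact controls the ultraviolet series and the second controls the infrared series.

## II. Multifractional modified dispersion relation

We set $\hbar=c=k_B=1$ and, for $A>0$ and $\alpha>2$, define

$$
\delta=\alpha-2,\qquad \gamma=\frac\alpha2,\qquad \kappa=\frac\delta\gamma,\qquad M=A^{-1/\delta}.
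$$

The timelike ($+$) and spacelike ($-$) spectra are

$$
\omega_\pm(k)=k\left[1\pm(k/M)^\delta\right]^{1/2}. \tag{1}
$$

The spacelike spectrum is real for $k\le M$. Its maximum is

$$
\omega_c=M\,(2/\alpha)^{1/\delta}(\delta/\alpha)^{1/2}. \tag{2}
$$

The case of Ref. [7] is $\delta=1/2$, $\gamma=5/4$, $\kappa=2/5$, with $M=E_*/16$ and $\omega_c=E_*/(25\sqrt5)$.

As in that reference, we treat Eq. (1) as an effective one-particle spectrum with the ordinary momentum measure and Boltzmann factor. Quantities without a branch label refer to the timelike branch.

## III. Grand-canonical framework

Let $\sigma=+1$ for fermions and $\sigma=-1$ for bosons. The fugacity $z=e^{\mu/T}$ is arbitrary for fermions and obeys $z\le1$ for bosons. With $x=\omega/T$, put

$$
\phi(x)=\sigma\ln(1+\sigma ze^{-x}),\qquad f(x)=-\phi'(x)=\frac1{z^{-1}e^x+\sigma}.
$$

For degeneracy $g$ and $\theta=T/M$, the pressure and energy density are

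$$
P=\frac{gM^3T}{2\pi^2}F,\qquad u=\frac{gM^3T}{2\pi^2}\,\theta\,\partial_\theta F,\qquad F(\theta,z)=\int k^2\phi(\omega/\theta)\,dk. \tag{3}
$$

In $F$, and in the zeta functions below, $k$ and $\omega$ are measured in units of $M$.

Writing $\mathcal L_s(z)=-\sigma\,\mathrm{Li}_s(-\sigma z)$, the Mellin transform of $\phi$ is

$$
K(s)=\int_0^\infty x^{s-1}\phi(x)\,dx=\Gamma(s)\,\mathcal L_{s+1}(z),\qquad \mathrm{Re}\,s>0. \tag{4}
$$

Its continuation decays faster than any power of $|\mathrm{Im}\,s|$ in every vertical strip. This follows by repeated integration by parts or, for bosons at $z=1$, from the standard estimates for $\Gamma$ and $\zeta$.

We also need the Matsubara representation of $K$. For $l\in\mathbb Z$, let $\varpi_l=2\pi l$ for bosons and $\varpi_l=(2l+1)\pi$ for fermions, and set $\lambda_l=i\varpi_l-\ln z$. Lerch's formula [12] states that

$$
\mathrm{Li}_{s+1}(e^{\eta})=\Gamma(-s)\sum_l(2\pi il-\eta)^s
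$$

for $\mathrm{Re}\,s<-1$ and $e^\eta\notin[1,\infty)$, with principal powers. Hence

$$
K(s)=\frac{\sigma\pi}{s\sin\pi s}\sum_l\lambda_l^{\,s},\qquad \mathrm{Re}\,s<-1. \tag{5}
$$

For bosons at $z=1$, the term $\lambda_0=0$ is omitted, and Eq. (5) is Riemann's functional equation.

We denote the smallest nonzero $|\lambda_l|$ by $\Lambda$. It equals $(\pi^2+\ln^2z)^{1/2}$ for fermions, $|\ln z|$ for bosons with $z<1$, and $2\pi$ for bosons with $z=1$.

## IV. Modified density of states

### A. Spectral zeta functions

Define $Z_\pm(s)=\int k^2\omega_\pm^{-s}\,dk$ and

$$
a=\frac{3-s}\delta,\qquad b=\frac{\gamma s-3}{\delta},\qquad a+b=\frac s2.
$$

Using $k^\delta$ as the integration variable gives two beta integrals:

$$
Z_+(s)=\frac{\Gamma(a)\Gamma(b)}{\delta\,\Gamma(s/2)},\qquad Z_-(s)=\frac{\Gamma(a)\Gamma(1-s/2)}{\delta\,\Gamma(1-b)}. \tag{6}
$$

They converge for $3/\gamma<\mathrm{Re}\,s<3$ and $\mathrm{Re}\,s<2$, respectively. By Stirling's formula, their continuations grow at most as a power of $|\mathrm{Im}\,s|$ in vertical strips. The reflection formula relates them:

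$$
Z_+(s)=\frac{\sin(\pi s/2)}{\sin\pi b}\,Z_-(s). \tag{7}
$$

This identity is useful because $Z_-$ is a convergent integral over a bounded spectrum throughout the left half-plane. In particular,

$$
|Z_-(s)|\le\tfrac13(\omega_c/M)^{r},\qquad \mathrm{Re}\,s=-r\le0. \tag{8}
$$

### B. Complete monotonicity

Set $t=k^2/\omega^2$ and $y=A\omega^\delta$. The timelike relation becomes $t+yt^\gamma=1$, so $t$ decreases from $1$ to $0$ as $\omega$ grows. It follows that

$$
\mathcal W\equiv\frac{k}{3\omega}\frac{d\omega}{dk}=\frac{\gamma-(\gamma-1)t}{3} \tag{9}
$$

increases strictly from $1/3$ to $\alpha/6$. The density of states per unit volume is

$$
\varrho(\omega)=\frac{g\omega^2}{2\pi^2}D(y),\qquad D=\frac{t^{3/2}}{\gamma-(\gamma-1)t}. \tag{10}
$$

Differentiating $y=(1-t)t^{-\gamma}$ gives

$$
-\frac{d}{dy}=\frac{t^{\gamma+1}}{\gamma-(\gamma-1)t}\,\frac d{dt}. \tag{11}
$$

Consider the nonzero functions $t^c\sum_{j\geq0}a_jt^j$ with $c>0$, $a_j\ge0$ and radius of convergence greater than one. This class contains $D$, and the operator (11) maps it into itself. Therefore $D$ is completely monotone:

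$$
(-1)^jD^{(j)}(y)>0\qquad\text{for all }j\ge0,\ y\ge0. \tag{12}
$$

Since $Z_+(s)=\int_0^\infty\omega^{2-s}D(\omega^\delta)\,d\omega$, the $j$th Taylor coefficient of $D$ is minus the residue of $Z_+$ at $s=3+j\delta$. Equation (6) then gives, near $y=0$,

$$
D(y)=\sum_{j\ge0}\binom{\gamma j+1/2}{j}(-y)^j. \tag{13}
$$

This is a classical generalized binomial series of Fuss–Catalan type. Related positivity properties are known in free probability [13].

## V. Grand potential and partition function

### A. Mellin–Barnes representation

Inserting the inverse of Eq. (4) into Eq. (3), we obtain

$$
F=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}K(s)Z_+(s)\,\theta^s\,ds,\qquad \frac3\gamma<c<3. \tag{14}
$$

The integrals converge absolutely, and the growth estimates above allow the contour to be shifted across poles.

The factor $1/\Gamma(s/2)$ cancels the poles of $\Gamma(s)$ at even integers. Three types of pole remain to the left of the contour.

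1. The poles of $\Gamma(b)$ lie at $s_m=3/\gamma-m\kappa$, with $m\geq0$. Their residues are
$$
F_m(\theta)=\frac1\gamma\binom{-s_m/2}{m}\Gamma(s_m)\,\mathcal L_{s_m+1}(z)\,\theta^{s_m}. \tag{15}
$$
If $s_m$ is a nonpositive even integer, the product of the binomial and $\Gamma(s_m)$ is understood as a limit.

2. The poles at $s=-j$, with $j$ odd, contribute $-\mathcal L_{1-j}(z)Z_+(-j)\,\theta^{-j}/j!$.

3. For bosons at $z=1$, the pole at $s=0$ contributes $Z_+(0)\ln\theta+Z_+'(0)$.

When poles of different types coincide, they contribute the single residue of the resulting double pole. We call the sum of all these residues the ultraviolet series. Its first term, $F_0$, is the ultraviolet law of Ref. [7].

### B. Convergence of the ultraviolet series

For $\mathrm{Re}\,s<-1$, Eqs. (5) and (7) give

$$
K(s)Z_+(s)=\frac{\sigma\pi\,Z_-(s)}{2s\cos(\pi s/2)\sin\pi b}\sum_l\lambda_l^{\,s}. \tag{16}
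$$

Move the contour to $s=-r+i\tau$ with $r\ge2$, keeping a fixed distance from the zeros of the denominator. Arbitrarily large such $r$ exist because the zeros form two arithmetic progressions. On these lines, with constants independent of $r$,

$$
|\cos(\pi s/2)\sin\pi b|\ge c_1e^{\pi|\tau|(1+1/\delta)},\qquad \Big|\sum_l\lambda_l^{\,s}\Big|\le c_2\,\Lambda^{-r}e^{\pi|\tau|}.
$$

Combining these estimates with Eq. (8) and integrating over $\tau$ yields

$$
\Big|F-\sum_{\mathrm{Re}\,s>-r}\text{residues}\Big|\le\frac{C(\alpha,z)}{r}\left(\frac{\omega_c}{\Lambda T}\right)^{r}. \tag{17}
$$

**The ultraviolet series therefore converges to the exact grand potential whenever $T\ge T_1\equiv\omega_c/\Lambda$.** The partial sums are taken along these lines. For $\alpha=5/2$ all poles lie in $\frac15\mathbb Z$, so no grouping of terms is needed.

At $z=1$ the threshold is sharp. There $\sum_l\lambda_l^s=2\cos(\pi s/2)\sum_{\varpi>0}\varpi^s$, and Eq. (16) reduces to

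$$
K(s)Z_+(s)=\frac{\sigma\pi Z_-(s)}{s\sin\pi b}\sum_{\varpi>0}\varpi^{s}. \tag{18}
$$

Only poles of the first type survive for $\mathrm{Re}\,s<-1$. With $r_m=-s_m>1$, their residues are

$$
F_m=-\sigma(-1)^m\frac{\kappa}{r_m}Z_-(-r_m)\sum_{\varpi>0}(\varpi\theta)^{-r_m}. \tag{19}
$$

Because $Z_-(-r)^{1/r}\to\omega_c/M$ as $r\to\infty$, these terms are unbounded for $T<T_1$. Thus the convergence domain of the timelike series is set by the maximum energy of the spacelike branch.

### C. A series valid at every temperature

We keep $z=1$ and now remove the restriction on $T$. Let $m_0$ be the first index with $r_{m_0}>1$, and let $H(\theta)$ be the finite sum of residues with $\mathrm{Re}\,s\ge-1$.

The difference $F-H$ is the integral (14) on a line $\mathrm{Re}\,s=-r$ with $1<r<r_{m_0}$. On this line, $p=(s+r_{m_0})/\kappa$ has real part in $(0,1)$, and $\sin\pi b=(-1)^{m_0}\sin\pi p$. Insert Eq. (18) and the integral defining $Z_-$, and set $q=\omega_-(k)/(\varpi\theta)$. We then use

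$$
-\frac{q^{-s}}{s}=\int_0^q\eta^{-s-1}d\eta,\qquad \frac1{2\pi i}\int\frac{\pi\,\eta^{-\kappa p}}{\sin\pi p}\,dp=\frac1{1+\eta^\kappa}.
$$

All sums and integrals converge absolutely because $r>1$. For every $T>0$ we obtain

$$
F-H=-\sigma(-1)^{m_0}\kappa\sum_{\varpi>0}\int_0^1k^2dk\int_0^{q}\frac{\eta^{r_{m_0}-1}}{1+\eta^\kappa}\,d\eta. \tag{20}
$$

For the massive gas, representations by an integral over a bounded interval appear in Ref. [10].

Now put $X=(T_1/T)^\kappa$ and substitute $\eta^\kappa=Xv$. The upper limit of $v$ is independent of $T$ and at most one, since $\omega_-\le\omega_c$ and $\varpi\ge\Lambda$. Hence

$$
F-H=F_{m_0}(\theta)\int_0^1\frac{\mathsf p(v)\,dv}{1+Xv}, \tag{21}
$$

where $\mathsf p\geq0$ does not depend on $T$. Expanding Eq. (20) in $\eta^\kappa$ for $X<1$ reproduces Eq. (19) term by term. This fixes the moments:

$$
\int_0^1v^j\,\mathsf p(v)\,dv=(-1)^j\frac{F_{m_0+j}(\theta_1)}{F_{m_0}(\theta_1)},\qquad \theta_1=\frac{T_1}M.
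$$

In particular, $\mathsf p$ is a probability density.

Finally, we apply Euler's transformation,

$$
\frac1{1+Xv}=\sum_{j\ge0}\frac{X^j(1-v)^j}{(1+X)^{j+1}},
$$

whose terms are nonnegative on $[0,1]$. This gives our main formula:

$$
\boxed{\;F=H(\theta)+\frac{F_{m_0}(\theta)}{1+X}\sum_{j=0}^\infty e_j\left(\frac X{1+X}\right)^{j},\qquad e_j=\sum_{i=0}^j\binom ji\frac{F_{m_0+i}(\theta_1)}{F_{m_0}(\theta_1)}.\;} \tag{22}
$$

Since $e_j=\int_0^1(1-v)^j\,\mathsf p\,dv$ lies in $(0,1]$, **the series converges for every $T>0$, every $\alpha>2$ and both statistics.** The error after $J$ terms has the sign of $F_{m_0}$ and magnitude at most

$$
|F_{m_0}(\theta)|\left(\frac{X}{1+X}\right)^J. \tag{23}
$$

The sum is a power series inside its disc of convergence. It can therefore be differentiated term by term to give the energy, entropy and heat capacity.

### D. The case $\alpha=5/2$

For bosonic radiation, $\theta=16T/E_*$, $m_0=9$, and

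$$
T_1=\frac{E_*}{50\sqrt5\,\pi}\simeq2.85\times10^{-3}E_*,
$$

$$
F_m=\frac45\binom{(m-6)/5}{m}\,\Gamma\!\left(\frac{12-2m}5\right)\zeta\!\left(\frac{17-2m}5\right)\theta^{(12-2m)/5}. \tag{24}
$$

Equation (7) becomes $Z_+=Z_-\sin(\pi s/2)/\sin(5\pi s/2)$, with $Z_-=2B(6-2s,1-s/2)$. It gives

$$
Z_+(0)=\frac1{15},\qquad \frac{Z_+'(0)}{Z_+(0)}=\frac{187}{120},\qquad Z_+(-1)=\frac{8192}{109395}.
$$

The pole $s_6=0$ is double, and

$$
H=\sum_{\substack{0\le m\le8\\ m\ne6}}F_m+\frac1{15}\left(\ln\theta+\frac{187}{120}\right)+\frac{4096}{109395\,\theta}. \tag{25}
$$

Equations (22), (24) and (25) give the pressure of this gas explicitly at all temperatures.

## VI. Thermodynamic quantities and fluctuations

We return to arbitrary fugacity. Each quantity $Q$ in Table I equals a power of $T$ times $\int\varrho(\omega)\psi(\omega/T)\,d\omega$, with a positive weight $\psi$.

**Table I.** Thermal weights and their Mellin transforms. In the last row $l=0,1,2$, and $l=2$ also gives the heat capacity at fixed $z$.

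| $Q$ | $\psi(x)$ | $\tilde\psi(s)$ |
|---|---|---|
| Pressure $P$ | $\phi$ | $\Gamma(s)\mathcal L_{s+1}$ |
| Number density $n$ | $f$ | $\Gamma(s)\mathcal L_s$ |
| Energy density $u$ | $xf$ | $\Gamma(s+1)\mathcal L_{s+1}$ |
| Entropy density $S/V$ | $\phi+(x-\ln z)f$ | $\Gamma(s)[(s+1)\mathcal L_{s+1}-\mathcal L_s\ln z]$ |
| $\langle(\Delta E)^l(\Delta N)^{2-l}\rangle/V$ | $x^lf(1-\sigma f)$ | $\Gamma(s+l)\mathcal L_{s+l-1}$ |

The ratio of $Q$ to its undeformed value at the same $T$ and $z$ is

$$
R_Q(\xi)=\frac1{\tilde\psi(3)}\int_0^\infty x^2\psi(x)\,D(\xi x^\delta)\,dx,\qquad \xi=AT^\delta. \tag{26}
$$

By Eq. (12), each derivative of $D$ is bounded in magnitude by its value at zero. We may thus differentiate under the integral, and $R_Q$ is completely monotone. Its Taylor coefficients are $(-1)^jC_j$, with

$$
C_j=\binom{\gamma j+1/2}{j}\frac{\tilde\psi(3+j\delta)}{\tilde\psi(3)}. \tag{27}
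$$

These grow faster than any exponential, so the infrared series diverges for all $T>0$. Nevertheless, Taylor's theorem gives

$$
0<(-1)^J\Big[R_Q(\xi)-\sum_{j<J}C_j(-\xi)^j\Big]<C_J\,\xi^J\qquad\text{for all }\xi>0. \tag{28}
$$

**Every truncation is a bound at every temperature, with error smaller than the first omitted term.** In particular, the first-order expressions of Ref. [7] for these quantities are strict lower bounds.

The same coefficients yield convergent bounds through Gaussian quadrature, a technique used in statistical mechanics by Gordon [14]. By Bernstein's theorem [15],

$$
R_Q(\xi)=\int_0^\infty e^{-\xi v}\,d\nu(v),
$$

where $\nu$ is a probability measure with moments $j!\,C_j$. Its support is unbounded because of the growth of these moments.

Let $L_J(\xi)$ be the $J$-point Gauss rule for this integral. Let $U_J(\xi)$ be the Gauss–Radau rule with a node at zero and $J$ further nodes. Both are finite sums of exponentials determined by $C_1,\dots,C_{2J}$. Their remainders are positive multiples of the derivatives of the integrand of order $2J$ and $2J+1$, respectively [16]. Consequently,

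$$
L_J(\xi)<R_Q(\xi)<U_J(\xi). \tag{29}
$$

The binomial in Eq. (27) grows at most exponentially, and $\tilde\psi(3+j\delta)\le\text{const}\times\Gamma(j\delta+5)$. Hence $(j!\,C_j)^{-1/2j}\ge\text{const}\times j^{-(1+\delta)/2}$. For $\delta\le1$ the sum of these numbers diverges, so Carleman's criterion [17] makes $\nu$ the only measure on $[0,\infty)$ with these moments.

The quadrature measures are positive and reproduce each moment once $J$ is large enough. They are therefore tight, and every weak limit has the moments of $\nu$ and equals $\nu$. **For $2<\alpha\le3$, both bounds in Eq. (29) converge to $R_Q$ at every temperature and admissible fugacity.**

The first pair is elementary:

$$
e^{-C_1\xi}<R_Q<1-\frac{C_1^2}{2C_2}\left(1-e^{-2C_2\xi/C_1}\right). \tag{30}
$$

For bosonic radiation with $\alpha=5/2$, the coefficients are

$$
\begin{aligned}
u:&\quad C_1\xi\simeq13.224\sqrt{T/E_*},&C_2\xi^2&=192\,\frac{\zeta(5)}{\zeta(4)}\frac T{E_*},\\
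S:&\quad C_1\xi\simeq12.752\sqrt{T/E_*},&C_2\xi^2&=180\,\frac{\zeta(5)}{\zeta(4)}\frac T{E_*}.
\end{aligned} \tag{31}
$$

The values of $C_1$ agree with Ref. [7].

## VII. Modified equation of state

### A. Monotonicity in temperature

Let $\langle G\rangle_\psi$ be the average of a bounded function $G(\omega)$ with weight $\varrho(\omega)\psi(\omega/T)$. At fixed $z$,

$$
T\,\partial_T\langle G\rangle_\psi=\mathrm{Cov}_\psi(G,\chi),\qquad \chi(x)=-\frac{x\psi'(x)}{\psi(x)}. \tag{32}
$$

The covariance is half the average of $(G_1-G_2)(\chi_1-\chi_2)$ over two independent draws. It is positive when $G$ and $\chi$ both increase strictly. We need two families of weights:

$$
\begin{aligned}
\psi&=xf:&\chi&=\frac{x}{1+\sigma ze^{-x}}-1,\\
\psi&=x^lf(1-\sigma f):&\chi&=x\left[\tanh\frac{x-\ln z}2\right]^\sigma-l.
\end{aligned} \tag{33}
$$

In the first case, $\chi'$ has the sign of $1+\sigma z(1+x)e^{-x}$, which is positive for all admissible $z$. In the second case, $\chi$ increases for $z\le1$. This is immediate for fermions, while for bosons $\chi'$ has the sign of $\sinh(x-\ln z)-x>0$.

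The kinetic formula for the pressure gives $w=P/u=\langle\mathcal W\rangle_{xf}$. Since $\mathcal W$ increases, **$w$ increases strictly with $T$ at fixed $z$.** Its limits are $1/3$ and $\alpha/6$, by Eqs. (28) and (17).

Similarly, the parameter $c_z^2=(\partial P/\partial u)_z$ used in Ref. [7] is the average of $\mathcal W$ with weight $x^2f(1-\sigma f)$. It increases strictly with $T$ for $z\le1$. For every $z$, we have $c_z^2=w+u(\partial w/\partial u)_z>w$.

### B. Conserved particle number

When particle number is conserved, sound propagates at fixed $S/N$, and its speed $c_{\rm ad}$ differs from $c_z$. We take bosons to be in the normal phase. Define

$$
(G_1,G_2)=\int\varrho\,f(1-\sigma f)\,G_1G_2\,d\omega,\qquad h=\omega\mathcal W.
$$

A change of state is described by $\ell=d\ln z+\omega\,dT/T^2$, with

$$
dn=(1,\ell),\qquad du=(\omega,\ell),\qquad dP=(h,\ell).
$$

Integration by parts in $k$ gives $(h,1)=Tn$ and $(h,\omega)=T(u+P)$.

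Let $\Pi h=h_0+h_1\omega$ be the orthogonal projection of $h$ onto the span of $1$ and $\omega$. The adiabatic condition $du/(u+P)=dn/n$ states that $\ell$ is proportional to $\Pi h$. Therefore

$$
c_{\rm ad}^2=\frac{(\Pi h,\Pi h)}{(h,\omega)},\qquad c_z^2=\frac{(\Pi h,\omega)}{(\omega,\omega)}. \tag{34}
$$

The coefficient $h_0$ has the sign of

$$
(h,1)(\omega,\omega)-(h,\omega)(\omega,1)=-(\omega,1)^2\,\mathrm{Cov}_{xf(1-\sigma f)}(\mathcal W,\omega)<0.
$$

Thus $\Pi h$ is not parallel to $\omega$, and the Cauchy–Schwarz inequality gives $c_{\rm ad}^2>c_z^2$. Also, $(\Pi h,\Pi h)\le(h,h)<(\alpha/6)(h,\omega)$. We conclude that

$$
\frac13<w<c_z^2<c_{\rm ad}^2<\frac\alpha6. \tag{35}
$$

The monotonicity of $w$ extends to two other processes. Since $h_0<0$, Eq. (34) gives $h_1>c_z^2>w$. At fixed $n$, we have $(1,\ell)=0$ and $dP=h_1du$. Along an adiabat, $dP=c_{\rm ad}^2du$. In both cases $du/dT>0$, so $u\,dw=dP-w\,du$ shows that $w$ increases strictly with $T$.

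## VIII. Deformed Stefan–Boltzmann law

Differentiating Eq. (26) gives the local Stefan–Boltzmann exponent,

$$
d_T\equiv\left(\frac{\partial\ln u}{\partial\ln T}\right)_z=4-\langle\Delta\rangle_{xf},\qquad \Delta=-\frac{\delta\,yD'}{D}.
$$

With $v=1/(3\mathcal W)$, Eqs. (9)–(11) yield

$$
\Delta=(1-v)(1+\alpha v). \tag{36}
$$

As $\omega$ grows, $v$ falls from $1$ to $2/\alpha$, and $d\Delta/dv=\alpha-1-2\alpha v<\alpha-5$. For $\alpha\le5$, the function $\Delta$ therefore increases strictly from $0$ to $3-6/\alpha$. By Eq. (32), **$d_T$ decreases strictly from $4$ to $1+6/\alpha$.** For any $T'>T$ at the same fugacity,

$$
\left(\frac{T'}{T}\right)^{1+6/\alpha}<\frac{u(T')}{u(T)}<\left(\frac{T'}{T}\right)^4. \tag{37}
$$

Both thermal dimensions of Ref. [6], $d_T$ and $1+1/w$, thus run monotonically throughout the multifractional range. This is not true of every deformation: Ref. [6] contains a model whose thermal dimension leaves $4$ and then returns to it.

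For bosonic radiation with $\alpha=5/2$, the first two terms of Eq. (24) give

$$
u=u^{\rm UV}\left[1-\frac{5\,\zeta(3)}{6\,\Gamma(12/5)\zeta(17/5)}\left(\frac{E_*}{16T}\right)^{2/5}+O\!\left((E_*/T)^{4/5}\right)\right], \tag{38}
$$

where $u^{\rm UV}\propto E_*^{3/5}T^{17/5}$ is the result of Ref. [7].

## IX. Bose–Einstein condensation and the degenerate Fermi gas

For conserved bosons, the critical temperature solves

$$
n=\frac{g\zeta(3)}{\pi^2}\,T_c^3\,R_n(AT_c^\delta),
$$

with $R_n$ evaluated at $z=1$. The right-hand side increases with $T_c$ and decreases with $A$. Hence $T_c$ increases strictly with $A$ at every density, which extends the first-order result of Ref. [7].

The identities of Sec. VII B, applied to the excited states at $z=1$, give

$$
\frac{d\ln T_c}{d\ln n}=\frac{(h,1)}{(\omega,1)}=\langle\mathcal W\rangle_{xf(1+f)}.
$$

By Eq. (32), this exponent increases strictly with density and lies between $1/3$ and $\alpha/6$. Integrating it bounds the condensate fraction for all $0<T<T_c$:

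$$
1-\left(\frac T{T_c}\right)^{6/\alpha}<\frac{N_0}N<1-\left(\frac T{T_c}\right)^3. \tag{39}
$$

For fermions, none of our arguments uses the fugacity expansion, so Eqs. (28), (29) and (35) hold at any degeneracy. The convergence condition of Eq. (17) reads

$$
\mu^2+\pi^2T^2\ge\omega_c^2. \tag{40}
$$

For $\alpha=5/2$ and $\mu\ge E_*/(25\sqrt5)$, the ultraviolet series is therefore exact at arbitrarily low temperature.

## X. Spacelike branch

Integrating over $k$ avoids the double-valued inverse $k(\omega)$ that separates this branch from the timelike one. We include all modes with $0\le k\le M$ and define the pressure through the grand potential. Equation (14) then holds with $Z_-$ in place of $Z_+$ and $0<c<2$.

The Taylor series of $\phi$ has radius $\Lambda$, after removal of $-\ln x$ for bosons at $z=1$. For $T>T_1$, it can be integrated term by term:

$$
F_-=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\mathcal L_{1-j}(z)\,Z_-(-j)\,\theta^{-j}. \tag{41}
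$$

For bosons at $z=1$, the $j=0$ term is replaced by $\frac13\ln\theta+Z_-'(0)$.

At low temperature, we shift the contour to the right. The first two poles of $Z_-$ lie at $s=2$ and $s=3$, with residues $-2/\delta$ and $-1$. Thus

$$
F_-=\frac2\delta\,\mathcal L_3(z)\,\theta^2+2\mathcal L_4(z)\,\theta^3+o(\theta^3).
$$

The same shift with an extra factor $s$ in the integrand gives

$$
u_-=\frac{2g}{\pi^2\delta}\,\mathcal L_3(z)\,MT^3+\frac{3g}{\pi^2}\,\mathcal L_4(z)\,T^4+o(T^4). \tag{42}
$$

The ordinary Stefan–Boltzmann term is subleading, and $w\to1/2$ as $T/M\to0$. For bosonic radiation with $\alpha=5/2$,

$$
u_-\simeq\frac{g\,\zeta(3)}{4\pi^2}\,E_*T^3. \tag{43}
$$

**The spacelike deformation does not decouple as $E_*\to\infty$.** The leading term comes from the shell $k\simeq M$, where $\omega_-^2\simeq\delta M(M-k)$ vanishes a second time. Such large-momentum, low-frequency roots are familiar from subluminal models of Hawking radiation [18]. This branch can describe ordinary radiation only if the shell is removed, gapped or never thermalized.

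## XI. Phenomenological bounds

We apply Eq. (30) to the early universe, with $\alpha=5/2$. As in the FIRAS analysis of Ref. [7], photons obey the timelike relation. We assume in addition that neutrinos and electrons are undeformed, and we use the standard approximation of instantaneous neutrino decoupling at a temperature $T_d$. Deformed photon gases in other models have been constrained through nucleosynthesis [19]. Here we use only entropy conservation.

At decoupling, the electromagnetic plasma has entropy density

$$
\frac{2\pi^2}{45}\,T_d^3\left[2R_S(T_d)+\frac72\right].
$$

This entropy passes to the photons, while the neutrino temperature redshifts freely. At late times, $(T_\gamma/T_\nu)^3=R_S(T_d)+7/4$, and hence

$$
N_{\rm eff}=3\left[\frac{11}{7+4R_S(T_d)}\right]^{4/3}. \tag{44}
$$

Including the electron mass would only increase $N_{\rm eff}$. We neglect the photon deformation at recombination, which is about $3\times10^{-4}$ at the limit found below.

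The deformation can also change the helium yield, so we use the Planck result in which the helium fraction is free. With lensing and baryon acoustic oscillations, it is $N_{\rm eff}=2.97^{+0.58}_{-0.54}$ at 95% confidence [20]. The condition $N_{\rm eff}<3.55$ requires $R_S(T_d)>0.673$.

Excluding a value of $E_*$ requires an upper bound on $R_S$. The first-order formula is a lower bound, and the second-order truncation never falls below $0.76$. Equations (30) and (31) provide what is needed:

$$
R_S<1-0.471\left(1-e^{-27.0\sqrt{T_d/E_*}}\right).
$$

It follows that $E_*>520\,T_d$.

Standard estimates place $T_d$ above $1.3\,$MeV [21]. Because $T_d$ scales as the sixth root of the effective number of species, even removing the photon energy entirely would lower it by less than 4%. Taking $T_d\ge1\,$MeV, we obtain

$$
E_*>0.5\ \mathrm{GeV}. \tag{45}
$$

This exceeds the FIRAS limit of Ref. [7] by more than three orders of magnitude, at the cost of the assumptions stated above. It does not apply when neutrinos share the deformation. It also does not improve the propagation limits [2,3,7], which are far stronger wherever their hypotheses hold. The blackbody limit of Ref. [22] uses a deformed temperature and concerns a different ensemble.

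## XII. Conclusion

We solved the ideal quantum gas with spectrum $\omega^2=k^2+Ak^\alpha$ for all $\alpha>2$. At zero chemical potential, Eq. (22) gave the grand potential at every temperature with an explicit error bound, and we found the exact convergence threshold of the ultraviolet expansion. At arbitrary fugacity, the infrared coefficients gave two-sided bounds on the thermodynamic densities and fluctuations. These bounds converged throughout the multifractional range.

The crossover was shown to be monotonic, both for the equation of state and, when $\alpha\le5$, for the Stefan–Boltzmann exponent. We also bounded the adiabatic sound speed and the condensate fraction without expanding in the deformation. The spacelike branch was found to follow a $T^3$ law at low temperature. Finally, for deformed photons and standard neutrinos, the entropy bound raised the equilibrium limit on $E_*$ from $0.36\,$MeV to $0.5\,$GeV.

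## References

[1] S. Mirshekari, N. Yunes and C. M. Will, Phys. Rev. D **85**, 024041 (2012).

[2] LIGO Scientific, Virgo and KAGRA Collaborations, "GWTC-4.0: Tests of General Relativity. II. Parameterized Tests," arXiv:2603.19020.

[3] G. Calcagni, "Lorentz violations in multifractal spacetimes," arXiv:1603.03046.

[4] G. Calcagni, "Multifractional theories: an unconventional review," arXiv:1612.05632.

[5] V. Husain, S. S. Seahra and E. J. Webster, Phys. Rev. D **88**, 024014 (2013).

[6] G. Amelino-Camelia, F. Brighenti, G. Gubitosi and G. Santos, "Thermal dimension of quantum spacetime," arXiv:1602.08020.

[7] A. A. Araújo Filho, "Thermodynamic and statistical properties of a multifractional modified dispersion relation via the grand-canonical ensemble," arXiv:2605.16424.

[8] H. E. Haber and H. A. Weldon, J. Math. Phys. **23**, 1852 (1982).

[9] A. S. Khvorostukhin, "Simple way to the high-temperature expansion of relativistic Fermi-Dirac integrals," arXiv:1508.02230.

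[10] S. E. Korenblit, V. A. Naumov and Yu. D. Akberov, "Thermodynamic functions of equilibrium relativistic ideal gases of charged bosons, fermions, or paraparticles," arXiv:2612.41347.

[11] P. O. Kazinski and M. A. Shipulya, "One-loop omega-potential of quantum fields with ellipsoid constant-energy surface dispersion law," arXiv:1103.5146.

[12] A. Erdélyi *et al.*, *Higher Transcendental Functions*, Vol. I (McGraw-Hill, 1953), Sec. 1.11.

[13] W. Młotkowski, "Fuss-Catalan numbers in noncommutative probability," Doc. Math. **15**, 939 (2010).

[14] R. G. Gordon, "Error bounds in equilibrium statistical mechanics," J. Math. Phys. **9**, 655 (1968).

[15] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Ch. IV.

[16] W. Gautschi, *Orthogonal Polynomials: Computation and Approximation* (Oxford University Press, 2004), Sec. 1.4.

[17] J. A. Shohat and J. D. Tamarkin, *The Problem of Moments* (American Mathematical Society, 1943).

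[18] S. Corley and T. Jacobson, Phys. Rev. D **54**, 1568 (1996).

[19] "Big Bang Nucleosynthesis constraints on space-time noncommutativity," arXiv:2510.10685.

[20] Planck Collaboration, "Planck 2018 results. VI. Cosmological parameters," arXiv:1807.06209.

[21] A. D. Dolgov, "Neutrinos in cosmology," Phys. Rep. **370**, 333 (2002).

[22] G. Calcagni, S. Kuroyanagi and S. Tsujikawa, "Cosmic microwave background and inflation in multi-fractional spacetimes," arXiv:1606.08449.
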